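\documentclass[10pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand\R{\mathbb R}
\newcommand\T{\mathbb T}
\newcommand\Z{\mathbb Z}
\newcommand\U{\mathcal U}
\newcommand\e{{\rm e}}
\newcommand\eps{\varepsilon}
\newcommand\osc{\operatorname{osc}}
\let\phi=\varphi
\let\hat=\widehat

\title{\bf Characterization of the Beurling algebras for which the Beurling--Helson theorem holds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} Let $A_\omega$ be the algebra of the functions on the torus whose Fourier coefficients are summable against a subexponential submultiplicative weight $\omega$. On the circle, we prove that $A_\omega$ is stable under some non-affine change of variable if and only if there are $c,\eps>0$ such that $\omega(n)\ge c\,|n|\,\omega(m)$ whenever $|m|\le\eps|n|$. In every dimension, we prove that every isomorphism between two such algebras is affine, so that the algebra determines its weight. No regularity is assumed, either of the weights or of the maps.
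\medskip

\noindent{\bf MSC 2020.} primary: 43A22; secondary: 42A20, 46J10, 47B33
\smallskip

\noindent{\bf Key-words.} Beurling algebra; Beurling--Helson theorem; composition operator; generalized character; stationary phase

\section{Introduction}

Let $\T=\R/2\pi\Z$. A \emph{weight} is a function $\omega\colon\Z^d\to[1,\infty)$ such that
\begin{equation}\label{weight}
\omega(m+n)\le\omega(m)\,\omega(n)\qquad\text{and}\qquad\log\omega(n)=o(|n|).
\end{equation}
The Beurling algebra $A_\omega=A_\omega(\T^d)$ consists of the continuous functions $f$ with
\[
\|f\|_\omega:=\sum_n|\hat f(n)|\,\omega(n)<\infty .
\]
The first condition in \eqref{weight} makes it a Banach algebra, and the second says that its spectrum is $\T^d$. For $\omega\equiv1$ it is the Wiener algebra $A$.

Every non-zero homomorphism between two such algebras is bounded and has the form $f\mapsto f\circ\phi$, with $\phi\colon\T^d\to\T^d$ continuous. We call $\phi$ a \emph{symbol} of $A_\omega$ if it induces an endomorphism of $A_\omega$. The theorem of Beurling and Helson \cite{BH}, extended to all locally compact abelian groups by Cohen \cite{Cohen}, says that the symbols of $A$ are affine. Two questions follow. For which weights does this remain true? And is it true for isomorphisms, whatever the weights?

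The weighted problem goes back at least to Leblanc \cite{Leblanc} and Domar \cite{Domar}. We have not been able to consult these two papers, and we claim no priority, in one variable, for regular weights or for smooth maps. Our subject is the general case. There a symbol is a priori only continuous, and the weight may be huge on most integers and small on a sparse set.

For arbitrary weights, one can use the inequality $\|\e^{in\phi}\|_A\le K\omega(n)$ and a quantitative Beurling--Helson theorem. After work of Lebedev \cite{Lebedev}, Konyagin and Shkredov \cite{KS} and Sanders \cite{Sanders}, Ohrysko \cite{Ohrysko} recently proved Kahane's conjecture: a circle map with $\|\e^{in\phi}\|_A=o(\log|n|)$ is affine. This settles the weights that are $o(\log|n|)$. That method stops there, since piecewise affine maps have logarithmic growth. For weighted $\ell^p$ spaces of Taylor coefficients, see \cite{LLQR2} for M\"obius maps, and \cite{CZ} for symbols analytic across the circle.

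Our starting point is the work of Lef\`evre, Li, Queff\'elec and Rodr\'iguez-Piazza \cite{LLQR} on weighted Hardy spaces. They show that one bounded non-linear automorphism forces an arbitrary weight to be regular. The coefficients of the powers of the symbol may be individually too small, so they bound them below \emph{in mean}, by stationary phase. They then test the weighted matrix on its columns and on its rows, and compare two means of the weight. We use the first device in Section~\ref{sec:endo} and the second in Section~\ref{sec:iso}. The stationary phase estimates need a smooth symbol, and the weights that give no smoothness are treated separately.
\medskip

The paper is arranged as follows. Section~\ref{sec:def} contains the growth conditions that we need. In Section~\ref{sec:slow} we prove rigidity as soon as the weight has polynomial size along one sequence. In Section~\ref{sec:endo} we treat the remaining weights on $\Z$, and obtain the answer to the first question on the circle.

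\begin{theorem}\label{thmA}
For a weight $\omega$ on $\Z$, the following are equivalent:

$1)$ $A_\omega(\T)$ has a symbol that is not affine;

$2)$ $x\mapsto\delta\sin x$ is a symbol of $A_\omega(\T)$ for all small $\delta>0$;

$3)$ there are $c,\eps>0$ such that $\omega(n)\ge c\,|n|\,\omega(m)$ whenever $|m|\le\eps|n|$.

\noindent Moreover, every non-affine symbol is of class $\mathcal C^\infty$, has degree $0$, and satisfies $|\phi'|\le1$.
\end{theorem}

In Section~\ref{sec:iso} we answer the second question, in all dimensions.

\begin{theorem}\label{thmB}
Let $\omega_1,\omega_2$ be weights on $\Z^d$. Every algebra isomorphism of $A_{\omega_1}$ onto $A_{\omega_2}$ is induced by a map $x\mapsto Lx+a$, with $L\in GL_d(\Z)$. Hence these algebras are isomorphic if and only if $\omega_1(n)/\omega_2(L^{t}n)$ is bounded above and below for some such $L$.
\end{theorem}

A topological tool of Section~\ref{sec:slow}, adapted from J.~L.~Taylor's theory of measure algebras \cite{Taylor}, is proved in the Appendix.

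\section{Definitions, notation, and preliminary results}\label{sec:def}

Haar measure on $\T^d$ has mass $1$, and $e_n(x)=\e^{in\cdot x}$. For a real function $\theta$, we write $\osc\theta=\sup\theta-\inf\theta$. A continuous map $\phi\colon\T^d\to\T^d$ lifts to
\[
\phi(x)=Lx+p(x),
\]
where $L$ is an integer matrix and $p\colon\T^d\to\R^d$ is continuous. It is affine if and only if $p$ is constant. We set $u_n=e_n\circ\phi$. Then $\phi$ is a symbol of $A_\omega$ if and only if, for some $K\ge1$,
\begin{equation}\label{column}
\sum_m|\hat{u_n}(m)|\,\omega(m)\le K\omega(n)\qquad(n\in\Z^d).
\end{equation}
Translations are symbols for every weight.

If $V$ is a linear subspace of $\R^d$, we denote by $n_V$ the orthogonal projection of $n$ on $V$. A function on $\T^d$ is \emph{$V$-invariant} if it is invariant under the translations by the vectors of $V$.

\begin{definition}
The weight $\omega$ is \emph{superpolynomial along $V$} if $|n_V|^a/\omega(n)$ is bounded for every $a>0$.
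\end{definition}

In that case the functions of $A_\omega$ have continuous derivatives of all orders in the directions of $V$. So does every symbol, since $u_n\in A_\omega$.

\begin{definition}
A weight on $\Z$ is \emph{steep} if it satisfies condition $3)$ of Theorem~\ref{thmA}.
\end{definition}

The next example locates the threshold.

\begin{proposition}
For $\gamma\ge1$, the function $\omega(n)=\exp\big[(\log(\e^\gamma+|n|))^\gamma\big]$ is a weight. It is steep if and only if $\gamma\ge2$.
\end{proposition}
\begin{proof}
The exponent is a positive, increasing, concave function of $|n|$, so it is subadditive. For $0<\eps<1$, we have
$\log\omega(n)-\log\omega(\lfloor\eps n\rfloor)\sim\gamma\log(1/\eps)(\log n)^{\gamma-1}$ as $n\to+\infty$.
\end{proof}

\section{Weights that are not superpolynomial}\label{sec:slow}

\begin{theorem}\label{slow}
Let $\phi(x)=Lx+p(x)$ be a symbol of $A_\omega(\T^d)$, where $p$ takes its values in a subspace $V$. If $\omega$ is not superpolynomial along $V$, there is a non-zero $\xi\in V$ such that $\xi\cdot p$ is $V$-invariant.

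In particular, if a weight on $\Z$ is not superpolynomial, all its symbols are affine.
\end{theorem}

\subsection{Elimination of the weight}

We deduce Theorem~\ref{slow} from the following statement. It puts no bound on the total mass of the low frequencies.

\begin{proposition}\label{high}
Let $\tau\in\R^d$ be a unit vector, $\ell_k\in\Z^d$ and $N_k\to\infty$. Let $\psi_k$ be real continuous functions on $\T^d$ converging uniformly to $\psi$. Assume that the functions $v_k=e_{\ell_k}\e^{iN_k\psi_k}$ belong to $A$ and satisfy one of these conditions:
\smallskip

{\rm(a)} for some $M_k\to\infty$ with $M_k=o(N_k)$,
\[
\sup_k\sum_m|\hat{v_k}(m)|\min\big(1,|m\cdot\tau|/M_k\big)<\infty;
\]

{\rm(b)} for every $\eps>0$ and for some $R\ge1$,
\[
\sup_k\sum_{|m\cdot\tau|>\eps N_k}|\hat{v_k}(m)|<\infty,\qquad
\sup_k\sum_{|m\cdot\tau|>RN_k}|\hat{v_k}(m)|\le\frac14 .
\]
Then $\psi$ is $\R\tau$-invariant.
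\end{proposition}

\begin{proof}[Proof of Theorem~\ref{slow}]
Put $B=4K$ and
\[
N_j=\sup\{|n_V|\ ;\ \omega(n)\le B^j\}\qquad(j\ge0),
\]
with $\sup\emptyset=0$. We look for integer vectors $n_k$ such that $|(n_k)_V|\to\infty$ and $v_k=u_{n_k}$ satisfies (a) or (b), at a scale comparable to $|(n_k)_V|$, for all unit vectors $\tau\in V$. This is enough. Indeed $n_k\cdot p=(n_k)_V\cdot p$, and after division by that scale a subsequence converges uniformly to $\xi\cdot p$, with $0\ne\xi\in V$.

If some $N_j$ is infinite, we can take $\omega(n_k)$ bounded. Then $(u_{n_k})$ is bounded in $A$, and (a) holds with $M_k=|(n_k)_V|^{1/2}$.

Assume now that all the $N_j$ are finite. The hypothesis on $\omega$ gives $q>1$ such that $N_jq^{-j}$ is unbounded. For large $j$, choose $n_j$ with $\omega(n_j)\le B^j$ and $|(n_j)_V|\ge N_j/2$. By \eqref{column}, $\|u_{n_j}\|_A\le KB^j$ and
\begin{equation}\label{tail}
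\sum_{|m_V|>N_i}|\hat{u_{n_j}}(m)|\le KB^{j-i}\qquad(i\ge0).
\end{equation}
Recall also that $|m\cdot\tau|\le|m_V|$.

If $N_{j+1}/N_j\to\infty$, then $N_i/N_{j-1}\le C(2B)^{i-j}$ for $i<j$. Take $M_j=N_{j-1}$. By \eqref{tail}, the sum in (a) is at most
\[
KB+\sum_{i=0}^{j-1}\frac{N_i}{N_{j-1}}\,KB^{j-i+1},
\]
which is bounded.

Otherwise there is $R\ge q$ such that $N_{j+1}\le RN_j$ infinitely often. Call $j$ a \emph{record} if $N_i\le q^{i-j}N_j$ for all $i\le j$. There are infinitely many records. If $j$ is a record and $N_{j+1}>RN_j$, then $j+1$ is a record too. Hence infinitely many records satisfy $N_{j+1}\le RN_j$. Along these, \eqref{tail} with $i=j+1$ gives the second half of (b). With $i=j-r$, where $q^{-r}\le\eps$, it gives the first half.
\end{proof}

\subsection{A limit algebra}\label{sub:limit}

Fix a free ultrafilter $\U$ on the positive integers; limits in $k$ are now taken along $\U$. Let $G$ be the ultrapower of $\T^d$, that is, the group of the sequences $x=(x_k)$ modulo equality on a set of $\U$. A uniformly bounded sequence of continuous functions $f_k$ on $\T^d$ defines a function on $G$ by
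\[
[f_k](x)=\lim f_k(x_k).
\]
We call such functions \emph{internal}. We have $\sup_G|[f_k]|=\lim\|f_k\|_\infty$, and similarly for the infimum. So the internal functions form the Banach ultrapower of $C(\T^d)$, and are closed under uniform limits. The range of $[f_k]$ is the Hausdorff limit of the ranges of the $f_k$. Hence \emph{an internal function has connected range}. The same definition and remarks apply to the ultrapower $I$ of $[0,1]$.

Give $G$ the discrete topology, and view its elements as functions on the compact dual group $\Gamma$. Let $b_k\ge0$ be even sequences, bounded in $\ell^1(\Z^d)$, and put $\beta_k=\sum b_k(m)e_m$. By Bochner's theorem, there is a symmetric positive Baire measure $\sigma_0$ on $\Gamma$ whose transform $x\mapsto\int x\,d\sigma_0$ is $[\beta_k]$. Set
\[
\sigma=\sum_{j\ge0}\sigma_0^{*j}/j!\,,
\]
whose transform is $[\exp\beta_k]$. Since $\sigma*\sigma\ll\sigma$ and $\delta_0\ll\sigma$, the space $L^1(\sigma)$ is a unital convolution algebra with involution. The trigonometric polynomials $P=\sum\alpha_jx^j$, with $x^j\in G$, are dense in it. So the transforms of all its elements are internal.

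If $|\hat{f_k}|\le Cb_k$, the Cauchy--Schwarz inequality gives
\[
\Big|\sum\alpha_j[f_k](x^j)\Big|\le C\,\|\sigma_0\|^{1/2}\,\|P\|_{L^2(\sigma_0)}.
\]
As $\sigma_0\le\sigma$, we get
\begin{equation}\label{dom}
[f_k](x)=\int x\,\gamma\,d\sigma,\qquad\text{with }\|\gamma\|_{L^2(\sigma)}\le C\,\|\sigma_0\|^{1/2}.
\end{equation}

Let $X$ be the compact space of the hermitian characters of $L^1(\sigma)$. Following \v Sre\u\i der \cite{Sreider}, we view them as the non-zero $\chi$ in the unit ball of $L^\infty(\sigma)$ such that
\[
\chi(s+t)=\chi(s)\chi(t),\qquad\chi(-s)=\overline{\chi(s)}\qquad\text{almost everywhere},
\]
with the weak$^*$ topology. Each $x\in G$ defines a point of $X$; restrictions to $G$ and extensions from $G$ refer to this map. By the Stone--Weierstrass theorem, the functions $\chi\mapsto\int\chi\,\gamma\,d\sigma$, with $\gamma\in L^1(\sigma)$, are dense in $C(X)$. Hence every $f\in C(X)$ is internal on $G$.

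Suppose that $f\in C(X)$ has no zero, and that $f=[f_k]$ on $G$. For $k$ in a set of $\U$, we can write
\begin{equation}\label{polar}
f_k=|f_k|\,e_{l_k}\,\e^{i\theta_k},
\end{equation}
with $l_k\in\Z^d$ and $\theta_k$ real and continuous on $\T^d$. We say that $f$ is \emph{tame} if $\lim\osc\theta_k<\infty$. This does not depend on the choice of $(f_k)$. The next result is proved in the Appendix.

\begin{proposition}\label{tame}
Every function of $C(X)$ without zeros is tame.
\end{proposition}

The functions $v_k$ of Proposition~\ref{high} need not define a function on $X$. Their multiplicative increments can be recovered from the additive ones, because three points determine a circle. For $h_k\in\R^d$ and $t=(t_k)\in I$, set
\[
g_t=[\,v_k(\cdot+t_kh_k)-v_k\,],\qquad w=[\,v_k(\cdot+h_k)\,\overline{v_k}\,].
\]

\begin{lemma}\label{circle}
Let $Y$ be a closed subset of $X$ containing $G$. Assume that the $g_t$ extend continuously to $Y$, in such a way that:

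$1)$ for each $\chi\in Y$, the function $t\mapsto g_t(\chi)$ is internal on $I$;

$2)$ the polynomial relations between the $g_t$ and the $\overline{g_t}$ that hold on $G$ hold on $Y$.

\noindent Then $w$ extends to a continuous unimodular function on $Y$.
\end{lemma}
\begin{proof}
For $x\in G$, the points $0$, $a=g_1(x)$, $b=g_t(x)$ and $b'=g_{t'}(x)$ lie on the circle of radius $1$ centered at $-[v_k](x)$. The circumradius formula and the cross-ratio criterion give
\[
|ab(a-b)|^2=4\,({\rm Im}\,\bar ab)^2,\qquad{\rm Im}\big(b\,(a-b')\,\overline{b'(a-b)}\big)=0 .
\]
These relations therefore hold at every $\chi\in Y$.

Put $w(\chi)=1$ if $a=g_1(\chi)=0$. If $a\ne0$, the range of $t\mapsto g_t(\chi)$ is connected and contains $0$ and $a$, so it contains a third point $b$. By the first relation, $0,a,b$ lie on a unique circle, of radius $1$. By the second, its center $z$ does not depend on $b$. Put $w(\chi)=1-a\bar z=(z-a)\bar z$.

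This function is unimodular and has the right values on $G$. It is continuous where $g_1\ne0$, since the same $t$ can be used in a neighborhood. It is continuous elsewhere because $|w-1|=|g_1|$.
\end{proof}

\subsection{Proof of Proposition~\ref{high}}

It suffices to find, for each $\eta>0$, positive multiples $y_k\to0$ of $\tau$ such that
\begin{equation}\label{goal}
\osc\big(\psi_k(\cdot+y_k)-\psi_k\big)\le\eta\,|y_k|
\end{equation}
for $k$ in a set of $\U$. Indeed, this difference has mean zero, so its modulus is at most $\eta|y_k|$. Iterating and passing to the limit, we get $|\psi(x+s\tau)-\psi(x)|\le\eta|s|$ for all real $s$.
\medskip

\emph{Case} (a). Take $h_k=\tau/M_k$ and
\[
b_k(m)=\big(|\hat{v_k}(m)|+|\hat{v_k}(-m)|\big)\min(1,|m\cdot h_k|).
\]
By \eqref{dom}, $g_t$ is the transform of a function $\gamma_t$, and these are bounded in $L^2(\sigma)$. We extend $g_t$ to $Y=X$ by $g_t(\chi)=\int\chi\,\gamma_t\,d\sigma$.

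Condition $2)$ of Lemma~\ref{circle} holds because a measure is determined by its transform and the characters in $X$ are hermitian. For $1)$, approximate $\chi$ in $L^2(\sigma)$ by polynomials $\sum\alpha_jx^j$. Then $t\mapsto g_t(\chi)$ is a uniform limit of the internal functions $t\mapsto\sum\alpha_jg_t(x^j)$.

So $w$ extends to $X$, and it is tame by Proposition~\ref{tame}. This means that $N_k\big(\psi_k(\cdot+h_k)-\psi_k\big)$ has bounded oscillation along $\U$. Since $N_k|h_k|\to\infty$, \eqref{goal} holds with $y_k=h_k$.
\medskip

\emph{Case} (b). Take $h_k=\tau/(4RN_k)$, and let $h\in G$ be the class of $(h_k)$. Let $b_k$ be a combination $\sum_jc_jb_{k,j}$ of the sequences
\[
b_{k,j}(m)=\big(|\hat{v_k}(m)|+|\hat{v_k}(-m)|\big)\,\mathbf 1_{\{|m\cdot\tau|>N_k/j\}},
\]
with $c_j>0$ so small that $(b_k)$ is bounded in $\ell^1$. Let $Y$ be the closure of $G$ in $X$.

Fix a smooth function $0\le\kappa\le1$, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. Let $v_k^\eps$ be obtained from $v_k$ by the Fourier multiplier $1-\kappa(m\cdot\tau/\eps N_k)$. By \eqref{dom}, $[v_k^\eps]$ is the transform of some $\gamma^\eps\in L^1(\sigma)$. The remainder $v_k-v_k^\eps$ is uniformly bounded. By Bernstein's inequality, its derivative in the direction $\tau$ is at most $C\eps N_k$. Hence $g_t$ extends to $Y$ as the limit, uniform in $\chi$ and $t$, of
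\[
\int\chi\cdot(th)\,\gamma^\eps\,d\sigma-\int\chi\,\gamma^\eps\,d\sigma\qquad(\eps\to0),
\]
where $th\in G$ is the class of $(t_kh_k)$. These functions of $t$ are internal, so condition $1)$ of Lemma~\ref{circle} holds. Condition $2)$ holds by density. Thus $w\in C(Y)$.

Let $f_k$ be the part of the Fourier series of $v_k$ where $|m\cdot\tau|\le RN_k$. Then $\|v_k-f_k\|_\infty\le1/4$, and Bernstein's inequality gives
\[
|v_k(x+sh_k)-v_k(x)|\le\tfrac12+\tfrac5{16}<1\qquad(0\le s\le1).
\]
So the principal argument $D$ of $w$ is continuous on $Y$, and on $G$
\[
D=\big[\,\ell_k\cdot h_k+N_k\big(\psi_k(\cdot+h_k)-\psi_k\big)\big].
\]
The averages $D_T(x)=T^{-1}\sum_{0\le j<T}D(x+jh)$ converge uniformly on $G$. This holds for the transform of a measure, by dominated convergence, and $D$ is a uniform limit of such transforms. The limit $D_\infty$ is internal and $h$-invariant. If it is constant, then \eqref{goal} holds with $y_k=Th_k$ for $T$ large. Since its range is connected, it remains to show that this range is countable.

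For $x\in G$ and $s\in\R$, put $F_x(s)=\lim f_k(x_k+sh_k)$. This function has bounded derivatives of all orders, and $3/4\le|F_x|\le5/4$. As $|f_k/v_k-1|\le1/4$, we have
\begin{equation}\label{motion}
T^{-1}\big(\arg F_x(s+T)-\arg F_x(s)\big)\longrightarrow D_\infty(x)\qquad(T\to\infty),
\end{equation}
uniformly in $s$. Let $\nu_\eps$ be the weak$^*$ limit of the measures
\[
\sum_{\eps N_k<|m\cdot\tau|\le RN_k}|\hat{v_k}(m)|\,\delta_{m\cdot h_k}
\]
on $[-1/4,1/4]$. Let $\Lambda$ be the group generated by the atoms of all the $\nu_{1/j}$. It is countable and does not depend on $x$.

Apply the multiplier $1-\kappa(m\cdot\tau/\eps N_k)$ to $f_k$, with $\eps=1/j$. We see that $F_x'$ is a uniform limit of transforms of measures on $\R$ whose atoms lie in $\Lambda$. By Wiener's lemma, $F_x'$ is the sum of an almost periodic function with frequencies in $\Lambda$ and of a bounded uniformly continuous function $r$ such that $|r|^2$ has mean value $0$. Some sequence of translates of $r$ tends to $0$ locally uniformly. Along a subsequence, the translates of $F_x$ converge to a function $F$ whose derivative is almost periodic, with frequencies in $\Lambda$.

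We now use two classical theorems (see \cite{JT}). A bounded primitive of an almost periodic function is almost periodic (Bohl--Bohr). And if $F$ is almost periodic and $\inf|F|>0$, its mean motion $\lim T^{-1}\arg F(T)$ belongs to the group generated by its frequencies (Bohr). By \eqref{motion}, the mean motion of $F$ is $D_\infty(x)$. Hence $D_\infty(x)\in\Lambda$. \qed

\section{Endomorphisms on the circle}\label{sec:endo}

In this section $d=1$, and we prove Theorem~\ref{thmA}. The implication $2)\Rightarrow1)$ is trivial.

\subsection{Sufficient condition}

\begin{proof}[Proof of $3)\Rightarrow2)$]
Let $\phi(x)=\delta\sin x$, with $0<\delta\le\eps/3$. Moving the contour to ${\rm Im}\,x=\pm1$, we get
\[
|\hat{u_n}(m)|\le\e^{-|m|+\delta|n|\sinh1},
\]
which is at most $\e^{-|m|/2}$ for $|m|>\eps|n|$. Hence, for $n\ne0$,
\[
\|u_n\|_\omega\le\frac{2\eps|n|+1}{c\,|n|}\,\omega(n)+\sum_m\e^{-|m|/2}\omega(m).
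\]
The last series converges by \eqref{weight}, and \eqref{column} follows.
\end{proof}

\subsection{Necessary condition}

Let $\phi$ be a non-affine symbol. By Theorem~\ref{slow}, $\omega$ is superpolynomial, so $\phi$ is of class $\mathcal C^\infty$. Let $\mathcal R$ be the set of the non-zero regular values of $\phi'$ that lie in the non-trivial interval $\phi'(\T)$. By Sard's theorem, $\mathcal R$ is open and dense in that interval.

The contributions of several stationary points to $\hat{u_n}(m)$ can cancel, so there is no pointwise lower bound in general. As in \cite{LLQR}, we prove one in mean. There the mean is taken over a parameter of the symbol; here it is taken over neighboring frequencies.

\begin{lemma}\label{mean}
For $s\in\mathcal R$, there are an open interval $J\ni s$ and constants $c,j_0>0$ such that, for $|n|$ large and $m/n\in J$,
\[
\sum_{|j|\le j_0}|\hat{u_n}(m-j)|\ge c\,|n|^{-1/2}.
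\]
\end{lemma}
\begin{proof}
The equation $\phi'=s$ has finitely many solutions, and $\phi''\ne0$ at each of them. Let $\alpha$ be a smooth function equal to $1$ near one solution and supported in an arc where $\phi''\ne0$. By stationary phase \cite[Chapter~VIII]{Stein}, there is $\eta>0$ such that, for $|n|$ large and $|m/n-s|\le2\eta$,
\[
|\hat{u_n}(m)|\le C|n|^{-1/2}\qquad\text{and}\qquad|\hat{\alpha u_n}(m)|\ge c_1|n|^{-1/2}.
\]
Let $|m/n-s|<\eta$, and write $\hat{\alpha u_n}(m)=\sum_j\hat\alpha(j)\,\hat{u_n}(m-j)$. The terms with $|j|>\eta|n|$ contribute $O(1/|n|)$. Those with $j_0<|j|\le\eta|n|$ contribute at most $(c_1/2)|n|^{-1/2}$ if $j_0$ is large. The remaining terms give the result.
\end{proof}

Say that $s\ne0$ \emph{has exponent $a$} if, for some open interval $J\ni s$ and all large $|n|$,
\[
\sum_{m/n\in J}\omega(m)\le C\,|n|^a\,\omega(n).
\]

\begin{lemma}\label{exponent}
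Every $s\in\mathcal R$ has exponent $1/2$. If $s$ and $s'$ have exponents $a$ and $a'$, then $ss'$ has exponent $a+a'-1$.
\end{lemma}
\begin{proof}
Multiply the inequality of Lemma~\ref{mean} by $\omega(m)$ and sum over $m$. Since $\omega(m)\le\omega(j)\,\omega(m-j)$, the first assertion follows from \eqref{column}.

For the second, let $J,J'$ be bounded intervals attached to $s,s'$, with $J$ away from $0$. Then
\[
\sum_{l/n\in J}\ \sum_{m/l\in J'}\omega(m)\le C\,|n|^{a+a'}\omega(n).
\]
Each $m$ with $m/n$ close enough to $ss'$ is counted at least $c|n|$ times on the left.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thmA}]
Suppose that some $s\in\mathcal R$ has $|s|>1$. For each large $|n|$, Lemma~\ref{exponent} gives $m$ with $|m|>|n|$ and $\omega(m)\le C|n|^{-1/2}\omega(n)\le\omega(n)/2$. Iteration contradicts $\omega\ge1$. So $|\phi'|\le1$. The mean of the non-constant function $\phi'$ is an integer, the degree of $\phi$, which must then be $0$. In particular $\phi'(\T)$ contains an interval $(-\delta,\delta)$.

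Since $\mathcal R$ is open and dense there, every $s$ with $0<|s|<\delta^4$ is a product of four elements of $\mathcal R$. It therefore has exponent $-1$. Fix $0<\eps<\delta^4$. By compactness, for $|n|$ large,
\begin{equation}\label{annulus}
\omega(m)\le C_0\,\omega(n)/|n|\qquad\text{when }\eps^2|n|/2\le|m|\le\eps|n|.
\end{equation}

We show by induction on $|n|\ge1$ that $\omega(m)\le C_1\omega(n)/|n|$ for all $|m|\le\eps|n|$. We take $C_1\ge C_0$ large enough to cover the small values of $|n|$. Let $|n|$ be large and $|m|<\eps^2|n|/2$. Choose $l$ with $\eps|n|/2\le|l|\le\eps|n|$. Then $|m|\le\eps|l|$ and $|l|\ge C_0$. The induction hypothesis and \eqref{annulus} give
\[
\omega(m)\le C_1\frac{\omega(l)}{|l|}\le\frac{C_1C_0}{|l|}\,\frac{\omega(n)}{|n|}\le C_1\frac{\omega(n)}{|n|}.
\]
So $\omega$ is steep.
\end{proof}

\section{Isomorphisms}\label{sec:iso}

Theorem~\ref{thmB} reduces to the following case.

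\begin{theorem}\label{auto}
If $\phi(x)=x+p(x)$ induces an automorphism of $A_\omega(\T^d)$, then $p$ is constant.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thmB}]
An isomorphism is induced by a homeomorphism $\phi$. For $a\in\T^d$, the map $x\mapsto\phi^{-1}(\phi(x)+a)$ is homotopic to the identity and induces an automorphism of $A_{\omega_2}$. By Theorem~\ref{auto}, it is the translation by $b=\phi^{-1}(\phi(0)+a)$. Every $b\in\T^d$ occurs in this way. So $\phi(x+b)-\phi(x)$ never depends on $x$, and $\phi$ is affine. The condition on the weights follows by testing on the $e_n$, and it is clearly sufficient.
\end{proof}

We need two lemmas. In both, $\phi$ is as in Theorem~\ref{auto} and $p$ takes its values in a subspace $V$. In the first, the weight cancels between the columns of the matrix and the rows supplied by $\phi^{-1}$.

\begin{lemma}\label{fast}
If $\omega$ is superpolynomial along $V$, then $p$ is $V$-invariant.
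\end{lemma}
\begin{proof}
The lift of $\phi$ preserves each affine space $x+V$, and both $\phi$ and $\phi^{-1}$ are smooth along $V$. So the absolute Jacobian $J$ of $\phi$ along $V$ is continuous and positive. By Fubini's theorem, $\int(f\circ\phi)J=\int f$ on $\T^d$. Put
\[
b_{n,m}=\hat{e_m\circ\phi^{-1}}(n)=\int e_m\,\overline{u_n}\,J .
\]
Then $\sum_m|b_{n,m}|^2=\|J\|_2^2$. Since $\phi^{-1}$ is a symbol,
\begin{equation}\label{row}
\sum_n|b_{n,m}|\,\omega(n)\le K'\omega(m).
\end{equation}

Suppose that $p$ is not $V$-invariant. As $p$ is bounded, $\partial_\tau^2p\not\equiv0$ for some $\tau\in V$. So there are a ball $\Omega\subset V$ and a non-zero smooth function $\alpha\ge0$, supported in a small ball of $\T^d$, such that $|\zeta\cdot\partial_\tau^2p|\ge c>0$ on that ball for all $\zeta\in\Omega$. Van der Corput's lemma \cite[Chapter~VI\-II]{Stein}, applied in the direction $\tau$, gives
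\begin{equation}\label{vdc}
\sup_m|\hat{\alpha u_n}(m)|\le CN^{-1/2}\qquad\text{when }n_V\in N\Omega .
\end{equation}
On the other hand, by Parseval's formula, for every $n$,
\begin{equation}\label{parseval}
0<\int\alpha J=\sum_m\hat{\alpha u_n}(m)\,b_{n,m}.
\end{equation}

Fix $\eta>0$, and consider the finite sets
\[
E=\{n\ ;\ n_V\in N\Omega,\ |n-n_V|\le M\},\qquad
E'=\{m\ ;\ |m_V|\le RN,\ |m-m_V|\le2M\}.
\]
We can choose $R$ independent of $N$, and then $M\ge N$ depending on $N$, so that
\begin{equation}\label{outside}
\sum_{m\notin E'}|\hat{\alpha u_n}(m)|^2\le\eta^2\qquad(n\in E).
\end{equation}
For the choice of $R$, note that the derivatives of $\alpha u_n$ along $V$ are $O(N)$. For that of $M$, note that $\alpha u_n=e_n\,\alpha\,\e^{in_V\cdot p}$, and that the functions $\alpha\,\e^{i\zeta\cdot p}$, with $\zeta\in N\Omega$, form a relatively compact subset of $L^2$. Comparing volumes, we have $|E'|\le C_R|E|$ for $N$ large.

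Let $P$ be a trigonometric polynomial on $\T^d$ with $\|P-\alpha\|_2\le\eta$, and put $a_{m,n}=\hat{Pu_n}(m)$. By \eqref{column}, $\sum_m|a_{m,n}|\,\omega(m)\le K\|P\|_\omega\,\omega(n)$. Together with \eqref{row}, this gives, with all sums over $n\in E$ and $m\in E'$,
\[
\sum|a_{m,n}b_{n,m}|^{1/2}\le\Big(\sum|a_{m,n}|\frac{\omega(m)}{\omega(n)}\Big)^{1/2}\Big(\sum|b_{n,m}|\frac{\omega(n)}{\omega(m)}\Big)^{1/2}\le C_1|E|,
\]
where $C_1$ does not depend on $N$. Fix $n\in E$ such that $\sum_{m\in E'}|a_{m,n}b_{n,m}|^{1/2}\le C_1$.

Let $\delta>0$, and split the sum \eqref{parseval} in three parts. The terms with $m\notin E'$ contribute at most $\eta\|J\|_2$, by \eqref{outside}. The terms with $m\in E'$ and $|b_{n,m}|\le\delta$ contribute at most $\eta\|J\|_2+C_1(\delta\|P\|_2)^{1/2}$, as we see on replacing $\alpha$ by $P$. The others contribute at most $CN^{-1/2}\|J\|_2^2/\delta$, by \eqref{vdc}. Letting $N\to\infty$, then $\delta\to0$, then $\eta\to0$, we contradict \eqref{parseval}.
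\end{proof}

\begin{lemma}\label{shear}
If $p$ is $V$-invariant, then $p$ is constant.
\end{lemma}
\begin{proof}
Fix $n$, and let $c_j$ be the Fourier coefficients of $\e^{in\cdot p}$. They are supported in the lattice $\Lambda=\Z^d\cap V^\perp$, which we may assume to have rank $r\ge1$. For $\lambda\in\Lambda$ we have $\lambda\cdot p=0$. So \eqref{column}, at the point $n+\lambda$, reads
\[
\sum_{j\in\Lambda}|c_j|\,\frac{\omega(n+\lambda+j)}{\omega(n+\lambda)}\le K .
\]
Average over $\lambda$ in a cube of $\Lambda$ of side $R$, centered at $0$. For fixed $j$, the logarithms of the quotients telescope and leave $O(R^{r-1})$ terms, each $o(R)$ by \eqref{weight}. The geometric mean of the quotients therefore tends to $1$, and their arithmetic mean is at least as large. Hence $\|\e^{in\cdot p}\|_A\le K$ for all $n$. Proposition~\ref{high}\,(a), applied to the multiples of each coordinate of $p$, shows that $p$ is constant.
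\end{proof}

\begin{proof}[Proof of Theorem~\ref{auto}]
Composing with a translation, we may always assume that $p(0)=0$. Suppose that the theorem fails. Take a counterexample for which the span $V$ of $p(\T^d)$ has the least dimension. By Lemma~\ref{shear}, it suffices to show that $p$ is $V$-invariant. If $\omega$ is superpolynomial along $V$, this is Lemma~\ref{fast}.

Otherwise, let $\xi$ be given by Theorem~\ref{slow}. For $v\in V$, the map
\[
x\longmapsto\phi(\phi^{-1}(x)+v)=x+v+p(y+v)-p(y),\qquad y=\phi^{-1}(x),
\]
induces an automorphism of $A_\omega$. The difference $p(y+v)-p(y)$ lies in $V\cap\xi^\perp$, which is smaller than $V$. By minimality it is constant. Since it has mean zero in $y$, it vanishes.
\end{proof}

In one variable, the growth condition in \eqref{weight} can be dropped.

\begin{corollary}
Let $\omega_1,\omega_2$ be any positive submultiplicative functions on $\Z$. Every isomorphism of the convolution algebra $\ell^1(\omega_1)$ onto $\ell^1(\omega_2)$ has the form $\delta_n\mapsto\lambda^n\delta_{\pm n}$, with a fixed sign and a complex number $\lambda\ne0$.
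\end{corollary}
\begin{proof}
The two spectra are homeomorphic, so they are two circles or two closed annuli. In the first case, multiplying each $\omega_i$ by a geometric sequence brings us back to \eqref{weight}, and Theorem~\ref{thmB} applies. In the second, the homeomorphism is conformal in the interior, so it has the form $z\mapsto\lambda z^{\pm1}$.
\end{proof}

\section{Appendix}

We prove Proposition~\ref{tame}, with the notation of Section~\ref{sub:limit}. Deforming positive characters through their powers, inducting on closed solid sets, and passing to a minimal idempotent are Taylor's methods \cite{Taylor}. We need only a small part of his theory, and we prove that part in full.

The space $X$ is stable under products and under $\chi\mapsto|\chi|$. Let $X^+$ be the compact set of its non-negative elements. For $\rho\in X$ and $f\in C(X)$, put
\[
T_\rho f(\chi)=f(\rho\chi).
\]
The operators $T_\rho$ commute. The map $\rho\mapsto T_\rho f$ is continuous from the $L^1(\sigma)$-metric to the uniform norm: this is clear when $f$ is a transform, and follows in general by density. For $\rho\in X^+$, the powers $\rho^t$, $t\ge0$, with $\rho^0=\mathbf 1_{\{\rho>0\}}$, form an $L^1(\sigma)$-continuous path in $X^+$.

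A set $F\subset X$ is \emph{solid} if $\chi\in F$, $\chi'\in X$ and $|\chi'|\le|\chi|$ imply $\chi'\in F$. If $F$ is closed and solid, the $T_\rho$ act on the groups
\[
H^0(F)=C(F,\Z)\qquad\text{and}\qquad H^1(F)=C(F)^\times/\exp C(F),
\]
which we write additively. This action commutes with restriction. For $\rho\in X^+$, the action of $T_{\rho^t}$ on these groups does not depend on $t\ge0$.

\begin{lemma}\label{kill}
Let $F$ be closed, solid and non-empty, and let $c\in H^q(F)$, with $q=0$ or $1$. There are $\rho_1,\dots,\rho_r\in F\cap X^+$ such that $\prod_i(1-T_{\rho_i})\,c=0$.
\end{lemma}
\begin{proof}
We treat $q=0$ first, then $q=1$. Call a closed solid subset of $F$ \emph{good} if the restriction of $c$ to it is annihilated by some product of this form.

The union of two good sets $F_1,F_2$ is good. Indeed, a single product $\Pi$ annihilates $c$ on both, and this is enough when $q=0$. When $q=1$, a representative of $\Pi c$ has continuous logarithms $b_1$ on $F_1$ and $b_2$ on $F_2$. By the case $q=0$, a further product $\Pi'$ annihilates $(b_1-b_2)/2\pi i\in H^0(F_1\cap F_2)$. Then $\Pi'b_1$ and $\Pi'b_2$ glue together, and $\Pi'\Pi c=0$ on the union.

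Suppose that $F$ is not good. A class that vanishes on a closed set vanishes on a neighborhood of it. So, by compactness and Zorn's lemma, there is a minimal closed solid set $F_0\subset F$ that is not good. By the above, $F_0$ is not a finite union of proper closed solid subsets.

For a Baire set $E\subset\Gamma$, put $s(E)=\sup_{\chi\in F_0}\int_E|\chi|\,d\sigma$. For $\eps>0$, the set
\[
\Big\{\chi\in F_0\ ;\ \int_E|\chi|\,d\sigma\le s(E)-\eps\Big\}
\]
is a proper solid subset of $F_0$, and it is closed by lower semicontinuity. Finitely many such sets therefore miss some $\chi\in F_0$, and they miss $|\chi|$ as well. By compactness of $F_0\cap X^+$, there is $\rho$ in this set with $\int_E\rho\,d\sigma=s(E)$ for all $E$.

Thus $|\chi|\le\rho$ for all $\chi\in F_0$, and $T_{\rho^0}$ is the identity on $F_0$. So $1-T_\rho$ annihilates $H^q(F_0)$, and $F_0$ is good, a contradiction.
\end{proof}

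\begin{proof}[Proof of Proposition~\ref{tame}]
The tame functions form a subgroup of $C(X)^\times$ that contains the exponentials. This subgroup is therefore open and closed. Suppose that $f$ is not tame.
\smallskip

\emph{First step.} The set of the $\rho\in X^+$ such that $T_\rho f$ is not tame contains $1$. It is open and closed in $X^+$ for the $L^1(\sigma)$-metric. Decreasing nets converge in that metric, so this set has a minimal element $\rho$. It also contains $\rho^2$. Hence $\rho=\mathbf 1_E$ for some set $E$.

If $\rho'\in X^+$, $\rho'\le\rho$ and $\rho'\ne\rho$, then $T_{\rho'}f$ is tame. So such $\rho'$ stay at a positive distance $\delta$ from $\rho$. The solid set
\[
F=\{\chi\in X\ ;\ |\chi|\le\rho,\ |\chi|\ne\rho\}
=\Big\{\chi\in X\ ;\ |\chi|\le\rho,\ \int|\chi|\,d\sigma\le\sigma(E)-\delta\Big\}
\]
is therefore closed.

By Lemma~\ref{kill} and Tietze's theorem, $fg=\e^b$ on $F$, where $b\in C(X)$ and $g$ is a product of functions $(T_{\rho'}f)^{\pm1}$ with $\rho'\in F\cap X^+$. (If $F$ is empty, take $g=1$ and $b=0$.) The function $g$ is tame, and $T_\rho g=g$. Replacing $f$ by $T_\rho(fg\,\e^{-b})$, which is not tame, we may assume that
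\[
f=T_\rho f\qquad\text{and}\qquad f=1\ \text{ on }F.
\]

\emph{Second step.} The compact set $Q=\{\chi\in X\ ;\ |\chi|\le\rho,\ |f(\chi)-1|\ge1/4\}$ consists of functions of modulus $\mathbf 1_E$. On such functions the weak$^*$ and $L^1(\sigma)$ topologies agree. So $Q$ is compact in $L^1(\sigma)$.

Call $x\in G$ \emph{active} if $|f(x)-1|\ge1/4$. Then $\rho x\in Q$ and $T_xf=T_{\rho x}f$. Hence the active points split into a finite number $N$ of classes, such that $|T_xf/T_{x'}f-1|\le1/4$ whenever $x$ and $x'$ are in the same class.

Write $f=[f_k]$ as in \eqref{polar}, and let $x,x'$ be in the same class. For $k$ in a set of $\U$, the quotient $f_k(y+x_k)/f_k(y+x_k')$ stays within $1/3$ of $1$ for all $y\in\T^d$. So $\theta_k(y+x_k)-\theta_k(y+x_k')$ has oscillation less than $1$. It also has mean zero, and we get
\begin{equation}\label{class}
|\theta_k(x_k)-\theta_k(x_k')|\le1 .
\end{equation}

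\emph{Third step.} Since $f$ is not tame, $\osc\theta_k\to\infty$. The same is then true on suitable circles $C_k\subset\T^d$ parallel to the coordinate axes. Orient $C_k$ so that the linear part $l_k\cdot x$ does not decrease along it.

On an arc where $|f_k-1|<1/4$, the argument $l_k\cdot x+\theta_k(x)$ varies by less than $1$. So $\theta_k$ increases by less than $1$ on that arc. But, going around $C_k$ from a minimum to a maximum, $\theta_k$ crosses upwards every unit interval of its range. Each such interval thus contains a value of $\theta_k$ taken at a point where $|f_k-1|\ge1/4$.

For $k$ in a set of $\U$, we can choose $N+1$ of these intervals at mutual distances at least $2$. We obtain $N+1$ active points of $G$. By \eqref{class}, no two of them are in the same class. This is a contradiction.
\end{proof}

\end{document}
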